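\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\title[Blow-up above the Strauss exponent]{Blow-up above the Strauss exponent for nonlinear wave equations with stable trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strauss conjecture, stable trapping, wave equation with potential, blow-up}
\subjclass[2020]{35L71, 35B33, 35B44}

\begin{document}

\begin{abstract}
We show that a smooth compactly supported perturbation of the Laplacian can destroy the global existence part of the Strauss conjecture. Take any rotationally symmetric metric on $\R^2$ which is Euclidean near infinity and has an elliptic closed geodesic among its parallels, and add a small generic non-negative potential. Then real data tending to zero in $C_0^\infty$ blow up for the nonlinearity $|u|^p$ whenever $3<p<4$, although the Strauss exponent is $3.56\ldots$ The same happens for an operator in divergence form without potential. The proof combines a long time stability estimate for trapped waves with a complete blow-up result for the flat equation with a point source.
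\end{abstract}

\maketitle

\section{Introduction}

We consider the lifespan of small real-valued solutions to the Cauchy problem
\begin{equation}\label{pn}
\begin{aligned}
&(\partial_t^2-\Delta_\g+V(|x|))u=|u|^p \quad\text{for }(t,x)\in[0,T)\times\R^2,\\
&u(0,x)=f(x),\quad (\partial_tu)(0,x)=g(x)\quad\text{for }x\in\R^2.
\end{aligned}
\end{equation}
Here $\g=dr^2+\rho(r)^2d\theta^2$ is a smooth metric on $\R^2$, written in polar coordinates. We assume that, for some $0<r_*<R$,
\begin{equation}\label{metric}
\rho'(r_*)=0>\rho''(r_*),\qquad
\rho'(r)=1,\ \ \rho(r)\ge2\rho(r_*)\ \text{ for }r\ge R.
\end{equation}
Thus the circle $r=r_*$ is a stable closed geodesic and $\g$ is Euclidean near infinity. The last inequality only says that $R$ is chosen large. The potential has the form
\begin{equation}\label{pot}
V=\tau\chi(r),\qquad 0<\tau<1,
\end{equation}
where $\chi\ge0$ is smooth, compactly supported and equal to $1$ on $[0,R]$. In particular $A=-\Delta_\g+V$ is a non-negative self-adjoint operator.

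For $f,g\in C_0^\infty(\R^2)$ the problem has a unique maximal solution
$$u\in C([0,T_*):H^1(\R^2))\cap C^1([0,T_*):L^2(\R^2)),$$
because $H^1(\R^2)\subset L^{2p}(\R^2)$. If the lifespan $T_*=T_*(f,g)$ is finite, then $(u,\partial_tu)$ is unbounded in $H^1\times L^2$ as $t\to T_*$.

For the flat Laplacian in $\R^n$, Strauss \cite{St} conjectured that small data give global solutions when $p$ exceeds the positive root $p_0(n)$ of $(n-1)p^2-(n+1)p-2=0$, and not otherwise. The case $n=3$ goes back to John \cite{John}. The case $n=2$, where
$$p_0(2)=\frac{3+\sqrt{17}}2=3.56\ldots,$$
is due to Glassey \cite{Gl1,Gl2}. The critical powers for $n=2,3$ were treated in \cite{Sch}, and global existence in higher dimensions in \cite{GLS}.

Much later work asks which perturbations of the Laplacian preserve this threshold. Non-negative compactly supported potentials in $\R^3$ were studied in \cite{GHK}, and inverse-square potentials in \cite{DFW}. Georgiev and Kubo \cite{GK} reached $p_0(3)$ for singular potentials such that $r^2V(r)$ is non-increasing, so that no angular mode sees a potential well. Global existence above $p_0(n)$ is known in low dimensions for non-trapping obstacles and metrics \cite{HMSSZ,SSW,WY}. It is also known for some unstable trapping, namely for several convex obstacles \cite{Yu} and for black holes \cite{LMSTW,MW}. These geometric results rest on local energy decay. Blow-up at $p=p_0(n)$ holds for operators in divergence form regardless of trapping \cite{WaYo}. Blow-up for larger powers is known for negative potentials \cite{ST}.

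The case of stable trapping has remained open. The local energy then decays only logarithmically \cite{Burq,Keir}, and nonlinear instability has been conjectured in related relativistic settings \cite{Keir}. Growth of higher norms was observed numerically in \cite{BCPS}. Kehle and Moschidis \cite{KM} recently proved norm inflation for a quasilinear equation on Schwarzschild--AdS spacetimes. To our knowledge, it was not known whether stable trapping can make small smooth solutions blow up for a power $p>p_0(n)$. We prove that it can.

We write $B(k)=\{x\in\R^2:|x|\le k\}$ and $\eps_m=\exp(-m^{1/4})$.

\begin{thm}\label{main}
Assume \eqref{metric} and \eqref{pot}. For almost every $\tau\in(0,1)$ there are real-valued $f_m,g_m\in C_0^\infty(B(R))$ with
\begin{equation}\label{small}
\|f_m\|_{C^j}+\|g_m\|_{C^j}=\eps_m^{1+o(1)}\quad(m\to\infty)\quad\text{for every }j\ge0,
\end{equation}
such that for every $3<p<4$ the corresponding solution of \eqref{pn} blows up in finite time when $m$ is large. More precisely,
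\begin{equation}\label{life}
T_*(f_m,g_m)=\eps_m^{-p(p-1)/2+o(1)}.
\end{equation}
\end{thm}

The phenomenon also occurs without a potential.

\begin{thm}\label{main2}
There is a smooth positive definite symmetric matrix $(a^{jk}(x))$ on $\R^2$, equal to the identity outside $B(1)$, with the following property. There are real-valued $f_m,g_m\in C_0^\infty(B(1))$ satisfying \eqref{small} such that, for every $3<p<4$, the lifespan for
$$\partial_t^2u-\sum_{j,k=1}^2\partial_j(a^{jk}(x)\partial_ku)=|u|^p$$
satisfies \eqref{life}.
\end{thm}

Hence, for $p_0(2)<p<4$, no smallness condition on finitely many derivatives of data supported in a fixed disc implies global existence.

\begin{remark}
The data oscillate faster as $m$ grows, and we make no claim about the multiples $(\eps f,\eps g)$ of one fixed pair. We also do not decide the cases $p\ge4$, $\tau=0$ in Theorem \ref{main}, or $n\ge3$.
\end{remark}

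The mechanism is as follows. The data launch a wave of amplitude $\eps$ which rotates along the geodesic. The angular mean of $|u|^p$ then acts as a stationary source of strength about $\eps^p$. Stationary sources are known to favour blow-up \cite{Zh,JSY}, and this one causes it at a time of order $\eps^{-p(p-1)/2}$. However, the energy inequality controls the trapped wave only up to the much shorter time $\eps^{-(p-1)}$. By averaging we extend the control nearly to $\eps^{-2(p-1)}$, the time scale of radiation damping (compare \cite{SW}). This suffices when $p<4$. The control ends when the radial part becomes large, so we also have to show that the blow-up can no longer be avoided at that moment.

We borrow several known ideas. The exclusion of resonances by a mass parameter is familiar from normal form theory \cite{Bam}. Generic parameters and a helical vector field also appear in \cite{KM}, and nonlinear quasimodes in \cite{ACMT}. Lemma \ref{avg} is a borderline form of Young's integration argument \cite{Young}. Proposition \ref{complete} is a complete blow-up statement in the spirit of \cite{BC}, and its proof uses test functions \cite{MP} and Levine's concavity argument \cite{Lev}.

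Section 2 contains two elementary lemmas and the analysis of the flat equation with a point source. In Section 3 we construct the quasimodes and select $\tau$. Section 4 gives the long time estimates for the nonlinear solution. The theorems are proved in Section 5.

\section{Preliminaries}

We begin with an averaging lemma for linear evolution equations.

\begin{lemma}\label{avg}
Let $L\ge2$ and $t_0\le L$. Let $B(t)$, $0\le t\le t_0$, be a strongly continuous family of bounded operators on a real Banach space such that
$$\|B(t)\|\le\mu,\qquad\Big\|\int_s^tB(t')\,dt'\Big\|\le\mu(t-s)^{1/2}\quad(s\le t).$$
If $\mu L^{1/2}\log L$ is smaller than an absolute constant, then the propagator of $\dot v=B(t)v$ satisfies $\|\mathcal U(t,s)\|\le2$ for $0\le s\le t\le t_0$.
\end{lemma}

\begin{proof}
Let $a_j$ be the supremum of $\|\mathcal U(t,s)-1-\int_s^tB\|$ over $0\le t-s\le2^j$. Then $a_0\le\mu^2$. Cutting the interval in half gives
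$$a_{j+1}\le2a_j+(\mu2^{j/2}+a_j)^2 .$$
By induction, $a_j\le(2j+1)2^j\mu^2\le\mu2^{j/2}$ as long as $2^j\le2L$. Hence $\|\mathcal U(t,s)-1\|\le3\mu L^{1/2}$.
\end{proof}

\begin{lemma}\label{agmon}
Let $v$ be a real solution of $v''=q(r)v$ on a bounded open interval $J$, where $c\ell^2\le q\le C\ell^2$ and $\ell\ge1$. On each compact subinterval we have $|v|+|v'|\lesssim\exp(-c'\ell)\|v\|_{L^2(J)}$ with some $c'>0$.
\end{lemma}

\begin{proof}
We have $(v^2)''\ge2c\ell^2v^2$. Near each end of $J$ there is a point where $v^2\lesssim\|v\|_{L^2(J)}^2$. The maximum principle between these points gives the bound for $v$, and the equation then gives the bound for $v'$.
\end{proof}

From now on $3<p<4$ and $\beta=2/(p-1)\in(2/3,1)$. Let $\Box=\partial_t^2-\Delta$ be the flat wave operator in $\R^{1+2}$, and let $E\ge0$ be its forward fundamental solution. We study the problem
\begin{equation}\label{limit}
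\Box Y=|Y|^p+1_{t>0}\,\delta_0(x),\qquad Y=0\ \text{ for }t<0.
\end{equation}
Put $Y^0=\int_0^tE\,dt'$. It equals $(2\pi)^{-1}\operatorname{arccosh}(t/r)$ for $r<t$ and vanishes elsewhere, so it is continuous in $t$ with values in every $L^q$, $q<\infty$. Hence
$$Z=E*|Y^0+Z|^p$$
has a unique maximal solution $Z\in C([0,S_*):H^1)\cap C^1([0,S_*):L^2)$. If $S_*<\infty$, then $\|\nabla_{t,x}Z\|_2$ is unbounded.

We set $Y^*=Y^0+Z$. For $S<S_*$ this is the only solution of \eqref{limit} for $t<S$ in the class $L^\infty_tL^{2p}_x$. The Picard iterates starting from $0$ increase and are bounded by $Z$, so they converge to $Z$. Therefore $Y^*$ is non-negative, radial, non-decreasing in $t$ and supported in $\{r\le t\}$. It is continuous for $r>0$.

The next result says that $Y^*$ cannot be continued even as a weak supersolution, and even if the source is switched off at the time $S_*$.

\begin{prop}\label{complete}
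There is no radial $Y\in L^p_{\rm loc}(\R^{1+2})$, supported in $\{r\le t\}$, such that $\Box Y\ge|Y|^p$ in the sense of distributions and $Y=Y^*$ for $t<S_*$.
\end{prop}

\begin{proof}
Suppose that $Y$ exists. Then $\mu=\Box Y$ is a positive Radon measure and $Y=E*\mu\ge0$. Let $Q_\varrho=[t-\varrho,t+\varrho]\times B(\varrho)$ with any $t$. Take a cutoff $\xi$, equal to $1$ on $Q_\varrho$ and supported in $Q_{2\varrho}$, with $|\Box\xi|\lesssim\varrho^{-2}\xi^{1/p}$. Then
$$\int\xi\,d\mu=\int Y\Box\xi\lesssim\varrho^{1-3/p}\Big(\int\xi\,d\mu\Big)^{1/p},$$
and therefore
\begin{equation}\label{univ}
\mu(Q_\varrho)\lesssim\varrho^{1-\beta},\qquad\int_{Q_\varrho}Y\lesssim\varrho^{3-\beta}.
\end{equation}
Since $\mu\ge Y^p+1_{(0,S_*)}(t)\delta_0(x)$, this implies $S_*<\infty$.

\emph{Step 1: a pointwise bound.} For $r>0$ and $t<S_*$, the function $v=r^{1/2}Y^*\ge0$ solves
$$(\partial_t^2-\partial_r^2)v=r^{1/2}(Y^*)^p+v/(4r^2).$$
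Let $r/4<l<r/2$. We integrate over the characteristic square with vertices $(t,r)$, $(t-l,r\pm l)$, $(t-2l,r)$ and use \eqref{univ}, to get
$$v(t,r)\le v(t-l,r-l)+v(t-l,r+l)+Cr^{1/2-\beta}.$$
By monotonicity, $v(t-l,r\pm l)\le l^{-1}\int_{t-l}^tv(t',r\pm l)\,dt'$. Averaging in $l$ and using \eqref{univ} again, we obtain $Y^*\lesssim r^{-\beta}$. Hence
\begin{equation}\label{Lq}
\sup_{t<S_*}\|Y^*(t)\|_q<\infty\qquad\text{for }1\le q<p-1.
\end{equation}

Set $M=\|Z\|_2^2$, $N=\int(Y^*)^{p+1}dx$ and $e=\|\nabla_{t,x}Z\|_2$. By \eqref{Lq}, $M$ is bounded. Since $\partial_tZ\le\partial_tY^*$, the energy identity gives
\begin{equation}\label{eN}
\tfrac12e^2\le\tfrac1{p+1}N.
\end{equation}
It follows that
\begin{equation}\label{Mpp}
\tfrac12M''\ge-e^2+N-\int(Y^*)^pY^0\ge\tfrac{p-1}{p+1}N-CN^{p/(p+1)}.
\end{equation}

\emph{Step 2: an upper bound for $M'$.} Fix $0<t_0<S_*$, and let $\tilde Z$ be the maximal energy solution of
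$$\tilde Z=E*|1_{t<t_0}Y^0+\tilde Z|^p .$$
It equals $Z$ for $t\le t_0$. We claim that it is global. Put $l=S_*-t_0$ and $\bar Y(t)=l^{-1}\int_0^lY(t+t')\,dt'$. Jensen's inequality gives $\Box\bar Y\ge\bar Y^p+1_{(0,t_0)}\delta_0$, so that
$$\bar Y\ge1_{t<t_0}Y^0+E*\bar Y^p .$$
Comparing with the Picard iterates, we find $1_{t<t_0}Y^0+\tilde Z\le\bar Y$. On the other hand, $\bar Y\le l^{-1}Y^0(\cdot+l,\cdot)*\mu$, which is bounded in $L^{2p}_x$ on bounded time intervals. This proves the claim.

For $t\ge t_0$ we have $\Box\tilde Z=\tilde Z^p$. By \eqref{eN}, the conserved energy is at most
$$\frac1{p+1}\int\big((Y^*)^{p+1}-Z^{p+1}\big)(t_0)\le\mathcal E:=\int(Y^*)^pY^0(t_0).$$
Let $y=\|\tilde Z\|_2$. Then $\frac12(y^2)''\ge\frac{p+3}2\|\partial_t\tilde Z\|_2^2-(p+1)\mathcal E$, and hence
$$yy''\ge\tfrac{p+1}2\big((y')^2-2\mathcal E\big).$$
If $y'(t_0)>\sqrt{2\mathcal E}$, then $((y')^2-2\mathcal E)y^{-p-1}$ is positive and non-decreasing. So $y'\ge cy^{(p+1)/2}$, and $y$ blows up, which is impossible. Thus $M'(t_0)\le C\mathcal E^{1/2}$.

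For $\vartheta$ slightly larger than $1/2$, write $p=\vartheta(p+1)+(1-\vartheta)q$, so that $q<p-1$. H\"older's inequality and \eqref{Lq} give $\mathcal E\lesssim N(t_0)^\vartheta$. We conclude that
\begin{equation}\label{Mp}
M'\le C_\vartheta N^{\vartheta/2}\quad\text{on }(0,S_*).
\end{equation}

\emph{Step 3: comparison of the rates.} By \eqref{Lq} and the Gagliardo--Nirenberg inequality,
$$e'\le\|Y^*\|_{2p}^p\lesssim(1+e)^{p-q/2}\qquad(1\le q<p-1).$$
Since $e$ is unbounded, $1+e\gtrsim(S_*-t)^{-\beta'}$ for every $\beta'\in(1/2,\beta)$. Near $S_*$, the estimates \eqref{eN} and \eqref{Mpp} now give $M''\gtrsim N\gtrsim e^2$, whence
$$M'\gtrsim(S_*-t)^{1-2\beta'}.$$
But \eqref{Mp} gives $M''\gtrsim(M')^{2/\vartheta}$ near $S_*$, whence
$$M'\lesssim(S_*-t)^{-\vartheta/(2-\vartheta)}.$$
Letting $\beta'\to\beta$ and $\vartheta\to1/2$, we get $2\beta-1\le1/3$. This contradicts $p<4$.
\end{proof}

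\section{Spectral representation and non-resonance}

To treat both theorems at once, we consider
\begin{equation}\label{gen}
(\partial_t^2+A)u=F(u):=b(r)|u|^p,\qquad A=-\Delta_\g+V_\tau,\quad0\le\tau\le1.
\end{equation}
We assume that $V_\tau$ is radial, smooth in $(\tau,x)$, supported in a fixed disc and equal to $\tau$ on $B(R)$, and that $Ah=0$ has a smooth positive radial solution $h$. We assume further that one of the following holds:
\begin{itemize}
\item[(a)] $b=1$;
\item[(b)] $b=h^{1-p}$, where $h$ is smooth in $(\tau,x)$ and $h=1$ outside a fixed disc.
\end{itemize}
The problem \eqref{pn} is of type (a), since for $V\ge0$ the radial solution with $h(0)=1$ is non-decreasing.

Norms are taken with respect to $dv=\rho\,dr\,d\theta$; note that $\rho\sim r$. We write $\langle v\rangle$ for the angular mean of $v$, and $v_\perp=v-\langle v\rangle$. We identify an interval of radii with the corresponding annulus.

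For large $r$ we have $h=c_1+c_2\log\rho$. Hence $h\sim1$ or $h\sim\log(2+r)$, and $rh'/h\to0$ as $r\to\infty$. In particular,
\begin{equation}\label{hslow}
h(r)\lesssim h(r')\lesssim h(r)\log(2+r'/r)\qquad(0<r\le r').
\end{equation}
The identity
\begin{equation}\label{ground}
(Av,v)=\int h^2|\nabla(v/h)|_\g^2\,dv
\end{equation}
shows that $A\ge0$ and that $A$ has trivial kernel. We set $D=\sqrt A$.

On functions $\rho^{-1/2}v(r)e^{i\ell\theta}$ the operator $A$ acts as
$$H_\ell=-\partial_r^2+\ell^2\rho^{-2}+Q_\tau,\qquad Q_\tau=\rho^{-1/2}(\rho^{1/2})''+V_\tau=O(r^{-2}).$$
Let $e_\ell(r,\sigma)$ be the real solution of $H_\ell e=\sigma^2e$ such that $\rho^{-1/2}e$ is bounded near $0$ and $e^2+\sigma^{-2}(e')^2\to2/\pi$ as $r\to\infty$. We use the standard eigenfunction expansion (see \cite{Weid}): the map $v\mapsto\int v\,e_\ell(\cdot,\sigma)\,dr$ is unitary from $L^2(dr)$ onto $L^2((0,\infty),d\sigma)$, and it turns $D$ into multiplication by $\sigma$.

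Put $\rho_*=\rho(r_*)$. Fix an open interval $J\Subset(0,R)$ containing $r_*$, with $\rho<\rho_*$ on $\bar J\setminus\{r_*\}$. Fix also a compact interval $I\subset J$ with $r_*$ in its interior. For functions on $[0,t_0]\times\R^2$ we set
$$\|z\|_X=\sup_{t\le t_0}(\|Dz\|_2+\|\partial_tz\|_2)+\|\partial_tz\|_{L^2([0,t_0]\times I)}.$$
We first treat radial functions. In the next lemma $\tau$ is fixed.

\begin{lemma}\label{rad}
{\rm(i)} Let $w=\rho h^2$ and $\Theta=w^{-1/2}e_0$. Then, for all $r,\sigma>0$,
\begin{equation}\label{Theta}
|\Theta(r,\sigma)|+\sigma^{-1}|\partial_r\Theta(r,\sigma)|\lesssim w(\max\{r,1/\sigma\})^{-1/2}.
\end{equation}
{\rm(ii)} Let $z$ solve $(\partial_t^2+A)z=G+G'$ with zero data, where $G,G'$ are radial and $G'$ is supported in $I$. If $L\ge2$ and $t_0\le L$, then
$$\|z\|_X\lesssim\|G\|_{L^1_tL^2_x}+\log L\,\|G'\|_{L^2_tL^2_x}.$$
\end{lemma}

\begin{proof}
The logarithmic derivative of $e_0^2+\sigma^{-2}(e_0')^2$ is $O(\sigma^{-1}r^{-2})$. So this quantity is bounded for $r\ge c/\sigma$. Since $|w'/w|\lesssim1/r$, we get \eqref{Theta} there. For $r\le c/\sigma$ we use
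$$w\Theta'=-\sigma^2\int_0^rw\Theta\,dr',$$
which gives $|\Theta'|\lesssim\sigma^2r\sup_{[0,r]}|\Theta|$. For small $c$ it follows that $|\Theta|\le2|\Theta(c/\sigma,\sigma)|$ on $[0,c/\sigma]$. This proves (i).

In particular $e_0$ is bounded. By Plancherel's theorem in $t$,
$$\|e^{-itD}v\|_{L^2(\R\times I)}\lesssim\|v\|_2$$
for radial $v$. This estimate, its dual and Duhamel's formula give all of (ii) except for the $L^2$ bound of the contribution of $G'$. For that term, decompose $\{0<t'<t<t_0\}$ into triangles of side at most $1$ along the diagonal and $O(\log L)$ generations of dyadic squares. In each generation the squares have disjoint projections on both axes. So each generation contributes $O(\|G'\|_{L^2_tL^2_x})$ by the same two estimates. The triangles contribute the same amount by unitarity.
\end{proof}

In the rest of this section $m$ is a large integer, and the constants are independent of $m$ and $\tau$. For $k\in\mathbb Z\setminus\{0\}$ let $\cH_k$ be the space of $L^2$ functions $v(r)e^{ikm\theta}$, and let $\cH=\bigoplus_k\cH_k$. Since $|V_\tau|\le m^2/(2\rho^2)$, we have $A\ge-\frac12\Delta_\g$ on $\cH$. Hence, on $\cH_k$ and with $\ell=km$,
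\begin{equation}\label{hardy}
\|\nabla v\|_2+|\ell|\|\rho^{-1}v\|_2\lesssim\|Dv\|_2,\qquad\|D^{-1}v\|_2\lesssim|\ell|^{-1}\|\rho v\|_2.
\end{equation}
The first inequality gives $\sup_J|v|^2\lesssim|\ell|^{-1}\|Dv\|_2^2$. By duality,
\begin{equation}\label{trace}
\int_0^\infty\sigma^{-2}\|e_\ell(\cdot,\sigma)\|_{L^2(J)}^2\,d\sigma\lesssim|\ell|^{-1}.
\end{equation}
We shall measure elements of $\cH$ in the norm
$$\|v\|_*=\|v\|_2+\|D^{-1}v\|_2 .$$
By \eqref{hardy}, $\|v\|_*\lesssim\|v\|_2$ when $v$ is supported in $I$.

We now construct the quasimodes. Let $\nu_{\ell,0}<\nu_{\ell,1}<\cdots$ be the Dirichlet eigenvalues of $-\partial_r^2+\ell^2\rho^{-2}+Q_0$ on $J$. The harmonic approximation at a non-degenerate minimum \cite{Simon} gives, for fixed $j$,
$$\nu_{m,j}=m^2\rho_*^{-2}+(2j+1)\big(|\rho''(r_*)|\rho_*^{-3}\big)^{1/2}m+o(m).$$
Let $\phi>0$ be the normalized eigenfunction for $\nu_{m,0}$. Take a cutoff $0\le\chi_0\le1$, supported in $I$ and equal to $1$ near $r_*$, and set
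$$\lambda=(\nu_{m,0}+\tau)^{1/2},\qquad\varphi=(2\pi\rho)^{-1/2}\chi_0\phi,\qquad\Phi=\varphi(r)e^{im\theta}.$$
Then $\lambda=m/\rho_*+O(1)$ and $\|\Phi\|_2\to1$. Each derivative of $\varphi$ is bounded by a power of $m$. By Lemma \ref{agmon},
\begin{equation}\label{quasi}
\|(A-\lambda^2)\Phi\|_*+\|(1-\chi_0)\phi\|_{L^2(I)}\le\exp(-cm).
\end{equation}

Define operators $\cD$ and $\cG$ on $\cH$ by their action on each $\cH_k$:
$$\cD=D-k\lambda,\qquad\cG=(D-k\lambda)^{-1}1_{|D-k\lambda|>d_k},\qquad d_k=m^{-5}|k|^{-5/4}.$$
Thus $\cG$ commutes with $D$, and its norm on $\cH_k$ is at most $m^5|k|^{5/4}$.

\begin{lemma}\label{gap}
For almost every $\tau$ and all $m\ge m_0(\tau)$, we have
$$\|\cD\cG G-G\|_*\le\exp(-cm)\|G\|_2$$
whenever $G\in\cH$ is supported in $I$ and orthogonal to $\Phi$.
\end{lemma}

\begin{proof}
Let $k\ge2$. The function $\tau\mapsto\nu_{km,j}+\tau-k^2\lambda^2$ is affine with slope $1-k^2$. Only $O(km)$ of the eigenvalues $\nu_{km,j}$ lie below $2k^2\lambda^2$. So
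\begin{equation}\label{dioph}
|\nu_{km,j}+\tau-k^2\lambda^2|\ge m^{-3}k^{-1/4}\qquad(k\ge2,\ j\ge0)
\end{equation}
holds outside a set of $\tau$ of measure $O(m^{-2})$. By the Borel--Cantelli lemma it holds for almost every $\tau$ and all large $m$.

On $\cH_k$ we have $1-\cD\cG=1_{|D-k\lambda|\le d_k}$, which vanishes for $k<0$. Let $k\ge1$, $|\sigma-k\lambda|\le d_k$ and $e=e_{km}(\cdot,\sigma)$. Take $\chi_1\in C_0^\infty(J)$ equal to $1$ near $I$. Since $\sigma/(km)=1/\rho_*+O(1/m)$, Lemma \ref{agmon} applies near the support of $\chi_1'$ and gives
$$\|(H_{km}-\sigma^2)(\chi_1e)\|_{L^2(J)}\le\exp(-ckm)\|e\|_{L^2(J)}.$$
For $k\ge2$, the distance from $\sigma^2-\tau$ to the Dirichlet spectrum is at least $\frac12m^{-3}k^{-1/4}$ by \eqref{dioph}. So $\chi_1e$ obeys the same bound with a smaller $c$. For $k=1$ this is true for the part of $\chi_1e$ orthogonal to $\phi$. The pairing of $G$ with $\rho^{-1/2}\phi e^{im\theta}$ is exponentially small by \eqref{quasi}, because $G\perp\Phi$. In both cases the transform of the $k$th component $G_k$ at $\sigma$ is bounded by
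$$\exp(-ckm)\|G_k\|_2\|e\|_{L^2(J)}.$$
We square, integrate in $\sigma$ using \eqref{trace}, and sum over $k$.
\end{proof}

The next lemma excludes resonances between the quasimode and pairs of other waves. Let $\psi=b\varphi^{p-1}$, and for odd $k$ define
$$\Psi_kv=(\psi e^{ikm\theta}v)_\perp,\qquad v\in\cH .$$

\begin{lemma}\label{pairs}
There is a constant $C$ such that the following holds for almost every $\tau$ and all $m\ge m_0(\tau)$. For all $p\in[3,4]$, all odd $k$, all $0\le L\le L_0:=\exp(\sqrt m)$ and all four choices of signs,
\begin{equation}\label{Mk}
\Big\|\int_0^Le^{-ik\lambda t}e^{\pm itD}\Psi_kD^{-1}e^{\pm itD}\,dt\Big\|\le m^C|k|^{3/4}L^{1/2},
\end{equation}
in the operator norms of both $\|\cdot\|_2$ and $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
If $\mathcal M$ denotes the operator in \eqref{Mk}, then the adjoint of $D^{-1}\mathcal MD$ has the same form with $-k$ in place of $k$. So it suffices to treat the $L^2$ norm.

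\emph{Step 1: truncation.} We use the variable $s=(\sigma^2-\tau)^{1/2}$. Let $\Pi$ be the projection which, in angular mode $\ell$, restricts the spectral variable to $s\ge0.85|\ell|/\rho_*$. On the complement we have $\sigma\le0.9|\ell|/\rho_*$, so Lemma \ref{agmon} applies to $e_\ell$ on all of $J$. Together with \eqref{trace} it gives
$$\|1_I(1-\Pi)\|+\|1_ID^{-1}(1-\Pi)\|\le\exp(-cm).$$
Also, $\|1_ID^{-1}\|\lesssim1/L_0$ on the modes $|\ell|>L_0$, by \eqref{hardy}. Hence, up to an error $m^CL/L_0\le m^CL^{1/2}$, we may replace $\mathcal M$ by $\mathcal M'=\Pi\mathcal M\Pi1_{|\ell|\le L_0}$.

The kernel of $\mathcal M'$ from $(\ell,\sigma)$ to $(\ell',\sigma')$, where $\ell'=\ell+km\ne0$, is
$$\frac1\sigma\int\psi\,e_\ell(r,\sigma)e_{\ell'}(r,\sigma')\,dr\int_0^Le^{it\omega}dt,\qquad\omega=\pm\sigma'\pm\sigma-k\lambda .$$

\emph{Step 2: removing $\tau$ from the eigenfunctions.} Let $e^0_\ell$ denote the eigenfunctions for $\tau=0$. On $(0,R]$ the functions $e_\ell(\cdot,\sigma)$ and $e^0_\ell(\cdot,s)$ are regular solutions of the same equation, so they are proportional. For $r\ge R$ we have $\ell^2\rho^{-2}\le\sigma^2/2$ by \eqref{metric}. There the quantity
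$$(e_\ell')^2+(\sigma^2-\ell^2\rho^{-2})e_\ell^2$$
has logarithmic derivative $O(|Q_\tau|+\rho^{-3})$, and so it is comparable to $\sigma^2$ at $r=R$. The same holds for $e^0_\ell(\cdot,s)$. Thus the factor of proportionality is uniformly bounded.

The function $\psi$ depends on $(p,\tau)\in[3,4]\times[0,1]$. Let $K_{\ell,\ell'}(s,s')$ be the supremum of
$$\Big|\int\psi\,e^0_\ell(r,s)e^0_{\ell'}(r,s')\,dr\Big|^2$$
over these parameters. The derivatives of $\psi$ of order at most $2$ in the parameters are bounded by $m^C$. Sobolev's inequality in the parameters and Parseval's identity in $s'$ give
$$\int K_{\ell,\ell'}(s,s')\,ds'\le m^C\|e_\ell^0(\cdot,s)\|_{L^2(I)}^2 .$$
By \eqref{trace}, and since $\log L_0=\sqrt m$, we obtain
\begin{equation}\label{mass}
\sum_{|\ell|\le L_0}\iint s^{-2}K_{\ell,\ell'}\,ds\,ds'\le m^C .
\end{equation}
As $d\sigma\le ds$, the Hilbert--Schmidt norm satisfies $\|\mathcal M'\|_{HS}^2\lesssim L\,\Sigma_k(\tau)$, where
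$$\Sigma_k(\tau)=\sum_{|\ell|\le L_0}\iint\min\{L_0,|\omega|^{-1}\}\,s^{-2}K_{\ell,\ell'}\,ds\,ds'$$
and the integral is over $s\ge0.85|\ell|/\rho_*$, $s'\ge0.85|\ell'|/\rho_*$. In this expression only $\omega$ depends on $\tau$.

\emph{Step 3: averaging in $\tau$.} For fixed $s,s'$ we have $\sigma,\sigma'\ge0.8\lambda$ and
$$2\partial_\tau\omega=\pm\frac1{\sigma'}\pm\frac1\sigma-\frac k\lambda .$$
If $|k|\ge3$, then $|\partial_\tau\omega|\ge1/(4\lambda)$. Let $|k|=1$. If the two signs agree, then $|\omega|\ge0.6\lambda$. If they differ, then either $|\omega|\ge1$ for all $\tau$, or $|\omega|\le2$ for all $\tau$. In the last case $\pm(\sigma'-\sigma)$ has the sign of $k$. Then $\pm(1/\sigma'-1/\sigma)$ has the sign of $-k$, and $|\partial_\tau\omega|\ge1/(2\lambda)$. In all cases
$$\int_0^1\min\{L_0,|\omega|^{-1}\}\,d\tau\lesssim m\log L_0 .$$
By \eqref{mass}, $\int_0^1\Sigma_k\,d\tau\le m^C$ uniformly in $k$. So $\Sigma_k\le m^{C+2}|k|^{3/2}$ for all $k$ and all signs, outside a set of $\tau$ of measure $O(m^{-2})$. The Borel--Cantelli lemma completes the proof.
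\end{proof}

\section{Long time energy estimates}

Fix $\tau$ for which Lemmas \ref{gap} and \ref{pairs} hold, and fix $p\in(3,4)$. Constants may now depend on $\tau$ and $p$, but not on $m$. We write $\eps=\eps_m$ and take the data
\begin{equation}\label{data}
f_m=\eps\varphi(r)\cos m\theta,\qquad g_m=\eps\lambda\varphi(r)\sin m\theta .
\end{equation}
They do not depend on $p$, and they satisfy \eqref{small}. The solution $u$ of \eqref{gen} is $2\pi/m$-periodic in $\theta$ and is supported in $B(R+t)$. Its mean $u_0=\langle u\rangle$ has zero data.

Put
$$F_0=\langle F(f_m)\rangle,\qquad\kappa=\int F_0h\,dv,$$
so that $\eps^p\lesssim\kappa\le m^C\eps^p$. Choose $T\ge1$ with $T^{-\beta}h(T)=\kappa$, and set
$$\eta=T^{-\beta},\qquad\delta=\eps^{p-1},\qquad\Gamma=\exp(m^{1/8}).$$
Then $\log T\sim m^{1/4}$ and
\begin{equation}\label{par}
\eta^{p-1}=T^{-2},\qquad m^{-1}\eps^p\le\eta\le m^C\eps^p,\qquad\delta^2T\le m^C\delta^{(4-p)/2}.
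\end{equation}
Note that $\Gamma$ grows faster than any power of $m$. Since $p<4$,
\begin{equation}\label{room}
\Gamma^j(\delta^2T+T^{-1})\to0\quad(m\to\infty)\quad\text{for every }j.
\end{equation}

Let $u_L$ solve $(\partial_t^2+A)u_L=F_0$ with zero data. Then
\begin{equation}\label{uL}
u_L=h\int_0^\infty\frac{1-\cos t\sigma}{\sigma^2}\,\hat F_0(\sigma)\Theta(r,\sigma)\,d\sigma,\qquad\hat F_0=\int F_0h\Theta\rho\,dr .
\end{equation}
By \eqref{Theta} and \eqref{hslow}, we have $h|\Theta|\lesssim\min\{\sigma^{1/2},r^{-1/2}\}$ and
\begin{equation}\label{Fhat}
|\hat F_0|\lesssim\kappa\min\{1,\sigma^{1/2}\},\qquad|\hat F_0|\lesssim\eta\,\sigma^{1/2}\log(2+T\sigma).
\end{equation}
Fix $S>0$. For $t\le t_0\le ST$ we obtain
\begin{equation}\label{uLb}
|u_L|\lesssim\eta\log^2(2+T/r),\qquad\|u_L\|_X\le m^C\eta .
\end{equation}
Here the first bound follows from the second inequality in \eqref{Fhat}. The second bound follows from the first inequality and Plancherel's theorem in $r$ and in $t$.

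The following proposition shows that the trapped wave keeps producing the source $F_0$ as long as $u_0$ is bounded in a scale invariant norm.

\begin{prop}\label{persist}
Let $S,K>0$ and let $m$ be large. Suppose that $t_0\le ST$, $t_0<T_*(f_m,g_m)$ and
\begin{equation}\label{hyp}
\int_0^{t_0}\|u_0\|_{2p}^p\,dt\le K\eta .
\end{equation}
Then, on $[0,t_0]$ and uniformly in $t_0$,
\begin{gather}
\|u_0-u_L\|_X\lesssim\eta,\qquad|u_0|\lesssim\eta\log^2(2+T/r),\label{c1}\\
\|\langle F(u)\rangle-F(u_0)-F_0\|_1=o(\eta),\label{c2}
\end{gather}
and $\|u_\perp\|_{H^1}+\|\partial_tu_\perp\|_2\le1$.
\end{prop}

\begin{proof}
\emph{Step 1: decomposition.} Let $\bu=Du_\perp+i\partial_tu_\perp$. We pass to a rotating frame, replacing $\theta$ by $\theta+\lambda t/m$ in both $u$ and $\bu$. Angular means are unchanged, and
$$(i\partial_t-\cD)\bu=-F(u)_\perp,\qquad u_\perp=\cP\bu,\qquad\cP:=D^{-1}\operatorname{Re}.$$
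For a complex amplitude $\zeta(t)\ne0$, put $U=\operatorname{Re}(\zeta\Phi)$ and $W=F'(U)$, and define
\begin{align*}
G_1&=F(U)_\perp,&\bu_1&=\cG G_1,\\
G_2&=(W(u_0+\cP\bu_1))_\perp,&\bu_2&=\cG(G_2-\gamma\Phi),
\end{align*}
where $\gamma=(G_2,\Phi)/\|\Phi\|_2^2$.

Since $p>3$, the periodic function $|\cos\theta|^p$ has four integrable derivatives, and $|\cos\theta|^{p-2}\cos\theta$ has three. The first has only even harmonics, and the second has only odd ones. Therefore $G_1\perp\Phi$, and for $|\zeta|\sim\eps$ we have
\begin{equation}\label{W}
W=\sum_{k\text{ odd}}\alpha_k(t)\psi e^{ikm\theta},\qquad|\alpha_k|\lesssim\frac\delta{|k|^3},\quad|\dot\alpha_k|\lesssim\frac\delta{k^2}\frac{|\dot\zeta|}\eps .
\end{equation}
The coefficient $\gamma$ is a $C^1$ function of $t$ and $\zeta\ne0$; this follows from the bounds in Step 2. We determine $\zeta$ by
$$i\lambda\dot\zeta=-\gamma,\qquad\zeta(0)=\eps,$$
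and define $\bv$, $y$, $z$ by
$$\bu=\zeta D\Phi+\bu_1+\bu_2+\bv,\qquad y=\cP(\bu_1+\bu_2+\bv),\qquad z=u_0-u_L .$$
Thus $u=U+u_0+y$. Let $N=F(u)-F(U)-W(u_0+y)$. By \eqref{quasi} and Lemma \ref{gap},
\begin{equation}\label{veq}
(i\partial_t-\cD)\bv+(W\cP\bv)_\perp=-i\partial_t(\bu_1+\bu_2)-(W\cP\bu_2)_\perp-N_\perp+\mathcal R,
\end{equation}
where $\|\mathcal R\|_*\le\exp(-cm)$ under the assumptions \eqref{boot} below. Since $\langle W\rangle=0$, we also have
\begin{equation}\label{zeq}
(\partial_t^2+A)z=\langle F(u)\rangle-F_0=(|\zeta/\eps|^p-1)F_0+\langle Wy\rangle+\langle N\rangle .
\end{equation}

We argue by continuity. It is enough to assume
\begin{equation}\label{boot}
|\zeta-\eps|\le\eps/2,\qquad\|\bv\|_*\le\Gamma\eta,\qquad\|z\|_X\le C_1\eta
\end{equation}
on an initial subinterval of $[0,t_0]$, and to improve each bound by a factor $2$. Here $C_1$ is a large constant depending on $K$. All time integrals below are over that subinterval.

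\emph{Step 2: the correctors.} The function $z$ is radial and supported in $B(R+ST)$. By \eqref{ground}, \eqref{hslow} and the Schwarz inequality,
$$|z|\lesssim\|Dz\|_2\log^{1/2}(2+T/r).$$
So \eqref{boot} and \eqref{uLb} imply \eqref{c1}, as well as $\|\partial_tu_0\|_{L^2_tL^2(I)}\le m^C\eta$.

For $G\in\cH$, let $[G]_s$ be the supremum over $k$ of $|k|^s$ times the $L^2$ norm of its component in $\cH_k$. If $G$ is supported in $I$, then the bound for $\cG$ and \eqref{hardy} give
$$\|\cG G\|_*\le m^C[G]_2,\qquad[\cP\cG G]_2\le m^C[G]_3 .$$
We have $[G_1]_4\le m^C\eta$ and $[\partial_tG_1]_3\le m^C\eta|\dot\zeta|/\eps$. The convolution of two sequences of size $O(k^{-2})$ is again $O(k^{-2})$. So \eqref{W} yields
$$[G_2]_2\le m^C\delta\eta,\qquad[\partial_tG_2]_2\le m^C\delta\big(\eta|\dot\zeta|/\eps+\|\partial_tu_0\|_{L^2(I)}\big).$$
In particular $|\dot\zeta|\le m^C\delta^2\eps$, and
\begin{equation}\label{var}
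\int|\dot\zeta|/\eps\,dt\le m^C\delta^2T .
\end{equation}
By \eqref{room} this improves the first bound in \eqref{boot}. Moreover, $\|\bu_1\|_*\le m^C\eta$, $\|\bu_2\|_*\le m^C\delta\eta$, and
\begin{equation}\label{corr}
\begin{aligned}
&\int\big(\|\partial_t\bu_1\|_*+\|\partial_t\bu_2\|_*+\|(W\cP\bu_2)_\perp\|_*\big)dt\\
&\qquad\le m^C(\delta^2T+\delta T^{1/2})\eta\le\eta .
\end{aligned}
\end{equation}
By \eqref{data} and \eqref{quasi}, $\bu(0)-\eps D\Phi$ is exponentially small. Hence $\|\bv(0)\|_*\le m^C\eta$, and \eqref{boot} does hold near $t=0$.

\emph{Step 3: the remainder $N$.} We have $\|y\|_{H^1}\lesssim\Gamma\eta$, and so $\|y\|_q\lesssim\Gamma\eta$ for $2\le q<\infty$. Also $y=u_\perp-U$ is supported in $B(R+ST)$. Write
$$N=F(u_0)+N_1+N_2+N_3,$$
where $N_1=N-F(u_0+y)$, and $N_2,N_3$ are the restrictions of $F(u_0+y)-F(u_0)$ to the set $\{|y|\le|u_0|\}$ and to its complement. Then
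\begin{gather*}
|N_1|\lesssim|U|^{p-2}|u_0+y|^2+|U||u_0+y|^{p-1},\\
|N_2|\lesssim|u_0|^{p-1}|y|,\qquad|N_3|\lesssim|y|^p .
\end{gather*}
In particular $N_1$ is supported in $I$. By \eqref{par} and \eqref{c1},
\begin{equation}\label{N}
\|N_1\|_2\le\Gamma^4\delta^2\eta,\qquad\|N_2\|_2+\|N_3\|_2+\|N_3\|_{4/3}\le\Gamma^5T^{-2}\eta .
\end{equation}
Since $\rho|u_0|^{p-1}\lesssim T^{-1}$, the estimate \eqref{hardy} gives
$$\|D^{-1}(N_2)_\perp\|_2\lesssim m^{-1}T^{-1}\Gamma\eta .$$
For $v\in\cH$, it also gives $\|v\|_{L^4(B(R+ST))}\lesssim T^{1/2}\|Dv\|_2$, by Sobolev's inequality. By duality, $\|D^{-1}(N_3)_\perp\|_2\lesssim\Gamma^5T^{-3/2}\eta$. As $F(u_0)$ is radial, we conclude from \eqref{room} that
\begin{equation}\label{Nstar}
\int\|N_\perp\|_*\,dt\lesssim m^{-1}\Gamma\eta .
\end{equation}

\emph{Step 4: the estimate of $\bv$.} After conjugation by the isometries $e^{it\cD}$, the homogeneous part of \eqref{veq} becomes $\dot v=B(t)v$ with the real-linear operator
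$$B(t)v=\frac i2\sum_{k\text{ odd}}\alpha_k(t)e^{-ik\lambda t}e^{itD}\Psi_kD^{-1}\big(e^{-itD}v+e^{itD}\bar v\big).$$
We use the operator norm of $\|\cdot\|_*$. Clearly $\|B(t)\|\le m^C\delta$. The norm in \eqref{Mk} does not change if the interval of integration is translated, and $ST\le L_0$. An integration by parts, together with \eqref{W} and \eqref{var}, therefore gives
\begin{align*}
\Big\|\int_s^tB\Big\|&\le m^C(t-s)^{1/2}\sum_k|k|^{3/4}\Big(\sup|\alpha_k|+\int|\dot\alpha_k|\,dt'\Big)\\
&\le m^{C}\delta(t-s)^{1/2}.
\end{align*}
By \eqref{room}, Lemma \ref{avg} applies with $\mu=m^C\delta$ and $L=ST$. Duhamel's formula, \eqref{corr} and \eqref{Nstar} now give
$$\|\bv\|_*\le m^C\eta+Cm^{-1}\Gamma\eta\le\Gamma\eta/2 .$$

\emph{Step 5: the estimate of $z$.} Let $a(t)=|\zeta/\eps|^p-1$. The first term on the right of \eqref{zeq} contributes $\int_0^t\dot a(t')u_L(t-t')\,dt'$ to $z$. Its $X$ norm is $o(\eta)$ by \eqref{uLb} and \eqref{var}. The term $\langle Wy\rangle$ is supported in $I$ and satisfies $\|\langle Wy\rangle\|_2\le\Gamma^2\delta\eta$. By Lemma \ref{rad}\,(ii), \eqref{hyp} and \eqref{N},
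$$\|z\|_X\le C_0K\eta+C\big(\Gamma^2\delta T^{1/2}\log T+\Gamma^4\delta^2T+\Gamma^5T^{-1}\big)\eta+o(\eta),$$
with $C_0$ independent of $C_1$. The choice $C_1=2C_0K+2$ closes the argument.

Finally, \eqref{c2} follows from \eqref{zeq}, \eqref{var}, \eqref{N} and the bound for $\langle Wy\rangle$, since $\|N_j\|_1\lesssim T\|N_j\|_2$ for $j=2,3$. The bound for $u_\perp$ follows from $\|\bu\|_*\le m^C\eps$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

We keep the notation of Section 4 and write $T_m=T_*(f_m,g_m)$. Set
$$\rho_m(r)=\frac{\rho(Tr)}T,\qquad h_m(r)=\frac{h(Tr)}{h(T)},\qquad w_m=\rho_mh_m^2,$$
and
$$Y_m(t,r)=\eta^{-1}h_m\,u_0(Tt,Tr),\qquad\mu_m(t,r)=\eta^{-p}h_m\,\langle F(u)\rangle(Tt,Tr).$$
We extend $Y_m$ and $\mu_m$ by zero for $t<0$. They are supported in $\{r\le t+R/T\}$.

For radial $\xi$ we have $A(h\xi)=-hw^{-1}\partial_r(w\partial_r\xi)$. So every smooth radial $\xi$ with compact support in $\{t<T_m/T\}$ satisfies
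\begin{equation}\label{weak}
\int Y_m\Big(\partial_t^2\xi-\partial_r^2\xi-\frac{w_m'}{w_m}\partial_r\xi\Big)\rho_m\,dr\,d\theta\,dt=\int\mu_m\xi\,\rho_m\,dr\,d\theta\,dt .
\end{equation}
The functions $\rho_m/r$, $rw_m'/w_m$, $h_m$ and $b(Tr)$ are uniformly bounded for bounded $r$, and they tend to $1$ locally uniformly in $r>0$. Since $\partial_r\xi=O(r)$, the expression in brackets tends to $\Box\xi$ boundedly and almost everywhere.

\begin{lemma}\label{conv}
Let $0<S<S_*$. Then $T_m>ST$ for large $m$, and $Y_m\to Y^*$ in $L^p([0,S]\times\R^2)$.
\end{lemma}

\begin{proof}
Take $K>\int_0^S\|Y^*\|_{2p}^p\,dt$. Let $t_m$ be the supremum of those $t<\min\{S,T_m/T\}$ for which \eqref{hyp} holds with $t_0=Tt$. By Proposition \ref{persist}, the solution is bounded in $H^1\times L^2$ on $[0,Tt_m)$. Hence $Tt_m<T_m$, and either $t_m=S$ or equality holds in \eqref{hyp} for $t_0=Tt_m$.

Given any subsequence, pass to a further one with $t_m\to t_\infty$. By \eqref{c1},
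\begin{equation}\label{dom}
|Y_m|+|Y_m/h_m|\lesssim\log^2(2+1/r)\qquad(t\le t_m).
\end{equation}
We claim that the functions $Y_m/h_m^2=\eta^{-1}h(T)(u_0/h)(Tt,Tr)$ are equicontinuous on compact subsets of $\{t<t_\infty,\ r>0\}$. For the part coming from $u_0-u_L$, the first derivatives are bounded in $L^\infty_tL^2_r$ on such sets, by \eqref{c1} and \eqref{ground}. By \eqref{uL}, the part coming from $u_L$ equals
$$\int_0^\infty\frac{1-\cos ts}{s^2}\,\big[\eta^{-1}T^{1/2}\hat F_0(s/T)\big]\big[T^{1/2}h(T)\Theta(Tr,s/T)\big]\,ds .$$
The first bracket is $O(s^{1/2}\log(2+s))$ by \eqref{Fhat}. By \eqref{Theta}, the second is $O(1)$ and its $r$-derivative is $O(s)$. This proves the claim.

So a subsequence of $Y_m$ converges almost everywhere for $t<t_\infty$, and the limit belongs to $L^\infty_tL^{2p}_x$ by \eqref{dom}. By the choice of $T$,
$$\eta^{-p}h_mF_0(Tr)\rho_m\,dr\,d\theta$$
is a probability measure supported in $B(R/T)$. Using \eqref{c2} and dominated convergence in \eqref{weak}, we see that the limit solves \eqref{limit}. Hence it equals $Y^*$. By \eqref{dom} again,
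$$\eta^{-1}\int_0^{Tt_m}\|u_0\|_{2p}^p\,dt\to\int_0^{t_\infty}\|Y^*\|_{2p}^p\,dt<K .$$
Thus $t_m=S$ for large $m$ in the subsequence, and $Y_m\to Y^*$ in $L^p$ along it. Since the original subsequence was arbitrary, the lemma follows.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{main}.}
We prove \eqref{life} for the general equation \eqref{gen}. Lemma \ref{conv} gives $\liminf T_m/T\ge S_*>0$. By \eqref{par}, $T=\eps^{-p(p-1)/2+o(1)}$. So it remains to show that $\limsup T_m/T<\infty$.

Suppose that $T_m/T\to\infty$ along a subsequence, where $T_m=\infty$ is allowed. By Jensen's inequality,
$$\mu_m\ge b(Tr)h_m^{1-p}|Y_m|^p .$$
The coefficient on the right is bounded below by a positive constant for bounded $r$, and it tends to $1$ locally uniformly in $r>0$. In \eqref{weak} take for $\xi$ a cutoff in $t$ with $|\partial_t^2\xi|\lesssim\xi^{1/p}$, which is allowed by the support property. H\"older's inequality shows that $Y_m$ is bounded in $L^p([0,S]\times\R^2)$ for every $S$.

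Let $Y$ be a weak limit in $L^p_{\rm loc}(\R^{1+2})$. It is radial and supported in $\{r\le t\}$. By \eqref{weak} and weak lower semicontinuity, $\Box Y\ge|Y|^p$. By Lemma \ref{conv}, $Y=Y^*$ for $t<S_*$. This contradicts Proposition \ref{complete}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
Take any $\g$ and $\chi$ as in \eqref{metric} and \eqref{pot}. Let $k_\tau\ge1$ be the radial solution of $\Delta_\g k_\tau=\tau k_\tau$ with $k_\tau(0)=1$, and put $\tilde h=1+\chi(k_\tau-1)$. For large $r$ the number
$$c_\tau=2\int_0^r\rho\tilde h^2\,dr'-\rho(r)^2$$
does not depend on $r$. Choose a smooth compactly supported $\chi_2\ge0$, supported beyond the support of $\chi$, such that $2\int\chi_2\rho\,dr=1$ and $|c_\tau|\chi_2\le1/2$ for all $\tau\in[0,1]$. Set
$$h=(\tilde h^2-c_\tau\chi_2)^{1/2},\qquad V_\tau=h^{-1}\Delta_\g h,\qquad b=h^{1-p}.$$
This gives an equation \eqref{gen} of type (b). Fix $\tau$ as in Section 4. We have just proved \eqref{life} for this equation and the data \eqref{data}, for all $3<p<4$.

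The function $\tilde u=u/h$ solves
$$\partial_t^2\tilde u-h^{-2}\operatorname{div}_\g(h^2\nabla_\g\tilde u)=|\tilde u|^p .$$
Introduce the new radius $\tilde r=(2\int_0^r\rho h^2\,dr')^{1/2}$. As $\tilde r/r$ is smooth, positive and even in $r$, the map $x=\tilde r(\cos\theta,\sin\theta)$ gives smooth coordinates on $\R^2$. In these coordinates $h^2dv=dx$. So the spatial operator becomes $\sum\partial_j(a^{jk}\partial_k)$, where $(a^{jk})$ is the inverse matrix of $\g$. For large $r$ we have $\tilde r=\rho$ by the choice of $h$, and so $(a^{jk})$ is the identity there. The scaling $\tilde u\mapsto\Lambda^\beta\tilde u(\Lambda t,\Lambda x)$ with a fixed large $\Lambda$ brings the perturbation and the data into $B(1)$, and it preserves \eqref{small} and \eqref{life}. \qed

\end{document}
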